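\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of Schur positivity for spiders]
{A short proof that the spiders $S(a,2,1)$ and $S(a,4,1)$ are Schur positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thibon and Wang proved that the spiders $S(a,2,1)$ and $S(a,4,1)$ are Schur
positive for all $a\ge1$. We give a short proof that uses only Stanley's
recurrence for paths, the triple-deletion identity and Pieri's rule. It needs
no computer. The idea is to continue the recurrence to negative leg lengths:
the term of length $-1$ then absorbs the only negative term. The same idea gives
a short proof of the theorem of Wang and Wang that Schur positivity passes from
$S(1,b,c)$ to every $S(a,b,c)$.
\end{abstract}

\maketitle

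\section{Introduction}

The \emph{chromatic symmetric function} of a graph $G$ is
$X_G=\sum_\kappa\prod_{v}x_{\kappa(v)}$, summed over the proper colorings
$\kappa$ of $G$ by positive integers \cite{Sta}. We call $G$ \emph{Schur
positive} if $X_G$ is a nonnegative combination of Schur functions. The
\emph{spider} $S(a,b,c)$ consists of three paths, with $a$, $b$ and $c$ edges,
glued at a common endpoint. Throughout, $P_n$ denotes the chromatic symmetric
function of the path on $n$ vertices.

\begin{theorem}[Thibon and Wang \cite{TW}]\label{thm:main}
The spiders $S(a,2,1)$ and $S(a,4,1)$ are Schur positive for all $a\ge1$.
\end{theorem}

\subsection*{Previous proofs}
We know of two. Thibon and Wang \cite{TW} lift the problem to noncommutative
symmetric functions, expand in ribbons, and express the Schur coefficients
through weighted Yamanouchi words. They compare the weights by means of
multi-injections. For $S(a,4,1)$ they also need a computer verification in
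degree $10$ and small cases from \cite{WM}.

Recently D.\,G.\,L.~Wang and W.\,Z.\,Y.~Wang \cite{WW2} classified all Schur
positive three-legged spiders. They are those with at least two even legs, and
those with one even leg $a$ and odd legs $b,c$ such that $a\le 5b+5c+2$. The
shortest route to Theorem~\ref{thm:main} in their work combines the cases $a=1$
with the following result.

\begin{theorem}[Wang and Wang {\cite[Corollary~3.7]{WW2}}]\label{thm:prop}
Let $b,c\ge1$. If $S(1,b,c)$ is Schur positive, then so is $S(a,b,c)$ for all
$a\ge1$.
\end{theorem}

They prove it from a recurrence
\begin{equation}\label{eq:master}
X_{S(a,b,c)}=C_a(b,c)+\sum_{i=2}^{a-1}(i-1)\,e_i\,X_{S(a-i,b,c)},
\end{equation}
and the difficulty is to show that the remainder $C_a(b,c)$ is Schur positive
for $a\ge2$. Up to a scalar, the remainder is the chromatic symmetric function
of a \emph{clique-spider}, that is, a spider with cliques attached to its legs.
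Its positivity is obtained by induction over a four-parameter family of
clique-spiders \cite[\S3]{WW2}. That induction starts from positivity theorems
for three-parameter families, which are proved in a separate paper \cite{WW1}
with the help of a Hall-type matching criterion in dominance order.

\subsection*{What is new}
The theorems are known; our contribution is the proof. Like \cite{WW2}, we
induct on $a$, and our recurrence \eqref{eq:T} is \eqref{eq:master} with the
remainder written out. The new step is to write it out using negative values
of~$a$. For $c=1$ the remainder then has just one negative term, and the term
of leg length $-1$ absorbs it as soon as $2e_1P_b-P_{b+1}$ is Schur positive.
For $b=2$ and for $b=4$ this is a one-line computation. It replaces both the
word combinatorics of \cite{TW} and the clique-spider theory of \cite{WW1,WW2}.

Section~\ref{sec:main} is the complete proof of Theorem~\ref{thm:main}. The
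only result it uses without proof is Pieri's rule. Section~\ref{sec:prop},
which is not needed for Theorem~\ref{thm:main}, proves
Theorem~\ref{thm:prop} in the same way. We do not reprove the full
classification of \cite{WW2}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Write $f\succeq g$ if $f-g$ is Schur positive. Let $e_i$ be the elementary
symmetric functions, and abbreviate products as in $e_{311}=e_3e_1e_1$. Put
$e_0=P_0=1$, and $e_n=P_n=0$ for $n<0$. By Pieri's rule \cite[I.5]{Mac},
multiplication by $e_i$ preserves $\succeq$, and $e_1e_i\succeq e_{i+1}$. In
particular, every product of $e_i$'s is Schur positive, and
\begin{equation}\label{eq:pieri}
e_{21}\succeq e_3,\qquad e_{41}\succeq e_5,\qquad
e_{311}\succeq e_{32},\qquad e_{221}\succeq e_{32}.
\end{equation}

\subsection*{Two standard identities}
The first is Stanley's recurrence \cite[Proposition~5.3]{Sta}:
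\begin{equation}\label{eq:path}
P_n=e_n+\sum_{i\ge2}(i-1)\,e_i\,P_{n-i}\qquad(n\in\mathbb Z).
\end{equation}
To prove it, let $F=\sum_nP_nz^n$ and $E=\sum_ne_nz^n=\prod_j(1+x_jz)$. The
part $F_j$ of $F$ in which the last vertex has color $j$ satisfies
$F_j=x_jz(F-F_j)$. Hence $F-1=\sum_jFx_jz/(1+x_jz)=FzE'/E$, that is,
$(E-zE')F=E$. This is \eqref{eq:path}. It shows that every $P_n$ is a
nonnegative combination of products of $e_i$'s, and it gives
\begin{gather*}
P_1=e_1,\qquad P_2=2e_2,\qquad P_3=3e_3+e_{21},\\
P_4=4e_4+2e_{31}+2e_{22},\qquad P_5=5e_5+3e_{41}+7e_{32}+e_{221}.
\end{gather*}

The second is a case of the triple-deletion identity of Orellana and Scott
\cite{OS}; see also Zheng \cite[Lemma~4.4]{Zhe}:
\begin{equation}\label{eq:spider}
X_{S(a,b,1)}=P_{a+b+2}+e_1P_{a+b+1}-P_{a+1}P_{b+1}\qquad(a,b\ge1).
\end{equation}
To prove it, let $v$ be the center, let $u$ and $w$ be its neighbors on the
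second and third legs, and let $H$ be the spider with the edges $uv$ and $vw$
deleted. Then
\begin{equation}\label{eq:triple}
X_{H+uv}-X_{H+uv+vw}=X_{H+uw}-X_{H+uw+vw},
\end{equation}
because both sides enumerate the proper colorings of $H$ with
$\kappa(v)=\kappa(w)\ne\kappa(u)$. The four functions in \eqref{eq:triple} are,
in order, $e_1P_{a+b+1}$, $X_{S(a,b,1)}$, $P_{a+1}P_{b+1}$ and $P_{a+b+2}$.

\subsection*{Step 1: the case $a=1$}
By \eqref{eq:spider},
\[
X_{S(1,2,1)}=P_5+e_1P_4-2e_2P_3
=5e_5+7e_{41}+e_{32}+2e_{311}+e_{221}\succeq0.
\]
Dropping terms from \eqref{eq:path} gives $P_6\succeq e_2P_4$ and
\[
P_7\succeq e_2P_5+2e_3P_4+4e_5P_2\succeq e_2(P_5+4e_{32}+8e_5).
\]
So, by \eqref{eq:spider} and \eqref{eq:pieri},
\begin{align*}
X_{S(1,4,1)}=P_7+e_1P_6-2e_2P_5
&\succeq e_2\,(4e_{32}+8e_5+e_1P_4-P_5)\\
&=e_2\bigl(3e_5+e_{41}+2(e_{311}-e_{32})+(e_{221}-e_{32})\bigr)\succeq0.
\end{align*}

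\subsection*{Step 2: $2e_1P_b\succeq P_{b+1}$ for $b=2,4$}
By \eqref{eq:pieri},
\begin{align*}
2e_1P_2-P_3&=3(e_{21}-e_3)\succeq0,\\
2e_1P_4-P_5&=5(e_{41}-e_5)+4(e_{311}-e_{32})+3(e_{221}-e_{32})\succeq0.
\end{align*}

\subsection*{Step 3: the induction}
Fix $b\in\{2,4\}$. For \emph{every} integer $a$, put
\[
T_a=P_{a+b+2}+e_1P_{a+b+1}-P_{a+1}P_{b+1},
\]
so that $T_a=X_{S(a,b,1)}$ for $a\ge1$. We have $T_a\succeq0$ for all $a\le1$.
Indeed, the subtracted term vanishes for $a\le-2$, we have
\[
T_{-1}=e_1P_b\qquad\text{and}\qquad T_0=P_{b+2},
\]
and $T_1\succeq0$ by Step~1. Applying \eqref{eq:path} to $P_{a+b+2}$,
$P_{a+b+1}$ and $P_{a+1}$ gives
\begin{equation}\label{eq:T}
T_a=e_{a+b+2}+e_1e_{a+b+1}-e_{a+1}P_{b+1}+\sum_{i\ge2}(i-1)\,e_i\,T_{a-i},
\end{equation}
where only finitely many summands are nonzero.

Now let $a\ge2$, and suppose that $T_j\succeq0$ for all $j<a$. Then every term
on the right of \eqref{eq:T} is Schur positive except $-e_{a+1}P_{b+1}$. Keep
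only this term and the summand with $i=a+1$, which is
$a\,e_{a+1}T_{-1}=a\,e_{a+1}e_1P_b$. By Step~2,
\[
T_a\succeq e_{a+1}\,(a\,e_1P_b-P_{b+1})
\succeq e_{a+1}\,(2e_1P_b-P_{b+1})\succeq0.
\]
This proves Theorem~\ref{thm:main}.\qed

\section{Supplement: proof of Theorem \ref{thm:prop}}\label{sec:prop}

Step~2 is a special case of a general inequality. We prove it by Pawlowski's
method \cite{Paw} of writing a Schur coefficient as the trace of a product of
two positive semidefinite operators.

\begin{lemma}\label{lem:two}
For all $m,n\ge1$ we have $2P_mP_n\succeq P_{m+n}$.
\end{lemma}

\begin{proof}
Take the path on the vertices $1,\dots,m+n$, and label the edge $\{i,i+1\}$
by~$i$. For a set $J$ of edges, let $\lambda(J)$ be the partition formed by the
component sizes of the spanning subgraph with edge set~$J$.
Inclusion--exclusion over the monochromatic edges \cite[Theorem~2.5]{Sta} gives
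the power-sum expansion $P_{m+n}=\sum_J(-1)^{|J|}p_{\lambda(J)}$. Likewise,
$P_mP_n$ is the same sum restricted to the sets $J$ with $m\notin J$. Hence
\[
2P_mP_n-P_{m+n}=\sum_J\Bigl(\prod_{i\in J}\varepsilon_i\Bigr)p_{\lambda(J)},
\]
where $\varepsilon_m=1$ and $\varepsilon_i=-1$ for $i\ne m$.

Let $t_i$ be the transposition $(i,i+1)$. The product of the $t_i$ with
$i\in J$, taken in any order, has cycle type $\lambda(J)$, since each new
factor merges two cycles. By the Frobenius formula \cite[I.7]{Mac}, the
coefficient of $s_\mu$ in $p_\lambda$ is the value of the irreducible character
$\chi^\mu$ at cycle type $\lambda$. So the coefficient of $s_\mu$ in
$2P_mP_n-P_{m+n}$ is $\chi^\mu(AB)$, where
\[
A=\prod_{i\text{ odd}}(1+\varepsilon_it_i),\qquad
B=\prod_{i\text{ even}}(1+\varepsilon_it_i).
\]
In a unitary representation with character $\chi^\mu$, each $t_i$ is a
self-adjoint involution, so each $1\pm t_i$ is positive semidefinite. The
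factors of $A$ commute, as do those of $B$. Thus $A$ and $B$ are positive
semidefinite, and $\chi^\mu(AB)=\operatorname{tr}(AB)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
For the spider $S(a,b,c)$, identity \eqref{eq:triple} reads
\[
X_{S(a,b,c)}=X_{S(a+1,b,c-1)}+P_cP_{a+b+1}-P_{a+1}P_{b+c}.
\]
Iterating until the third leg has length $0$ gives Zheng's formula
\cite[Lemma~4.4]{Zhe}: for $a\ge1$, the function $X_{S(a,b,c)}$ equals
\[
T_a:=\sum_{k=0}^{c}P_k\,P_{a+b+c+1-k}-\sum_{r=1}^{c}P_{a+r}\,P_{b+c+1-r}.
\]
Again we use this formula to define $T_a$ for every integer $a$. If $a\le0$,
the $r$th term of the second sum either vanishes or cancels the term $k=a+r$ of
the first sum. Hence $T_a\succeq0$ for $a\le0$. If $-c\le a\le-1$, the term
$k=a+c+1$ is not cancelled, so
\[
T_{-r}\succeq P_b\,P_{c+1-r}\qquad(1\le r\le c).
\]
Also $T_1\succeq0$ by hypothesis. Applying \eqref{eq:path} to each factor whose
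index involves $a$ gives
\[
T_a=\sum_{k=0}^{c}P_k\,e_{a+b+c+1-k}-\sum_{r=1}^{c}e_{a+r}\,P_{b+c+1-r}
+\sum_{i\ge2}(i-1)\,e_i\,T_{a-i}.
\]
Let $a\ge2$, and suppose that $T_j\succeq0$ for all $j<a$. Drop the first sum.
In the last sum keep only the summands $i=a+r$ with $1\le r\le c$; each has
$i-1\ge2$. By Lemma~\ref{lem:two},
\[
T_a\succeq\sum_{r=1}^{c}e_{a+r}\,\bigl(2P_bP_{c+1-r}-P_{b+c+1-r}\bigr)
\succeq0.\qedhere
\]
\end{proof}

Since the legs may be permuted, Theorems~\ref{thm:main} and~\ref{thm:prop}
together show that every three-legged spider with a leg of length $2$ or $4$ is
Schur positive. This includes the theorem of \cite{WW1} on the spiders
$S(a,b,2)$.

\begin{thebibliography}{9}

\bibitem{Mac}
I.\,G. Macdonald,
\emph{Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{OS}
R. Orellana and G. Scott,
\emph{Graphs with equal chromatic symmetric functions},
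Discrete Math. \textbf{320} (2014), 1--14.

\bibitem{Paw}
B. Pawlowski,
\emph{Chromatic symmetric functions via the group algebra of $S_n$},
Algebr. Comb. \textbf{5} (2022), 1--20.

\bibitem{Sta}
R.\,P. Stanley,
\emph{A symmetric function generalization of the chromatic polynomial of a
graph}, Adv. Math. \textbf{111} (1995), 166--194.

\bibitem{TW}
J.-Y. Thibon and D.\,G.\,L. Wang,
\emph{Schur positivity of the spiders $S(a,2,1)$ and $S(a,4,1)$ via
noncommutative symmetric functions}, arXiv:2305.07858.

\bibitem{WM}
D.\,G.\,L. Wang and M.\,M.\,Y. Wang,
\emph{The $e$-positivity and Schur positivity of the chromatic symmetric
functions of some trees}, arXiv:2112.06619.

\bibitem{WW1}
D.\,G.\,L. Wang and W.\,Z.\,Y. Wang,
\emph{Schur positivity from signed elementary expansions: clique-spiders and
spiders $S(a,b,2)$}, arXiv:2608.22184.

\bibitem{WW2}
D.\,G.\,L. Wang and W.\,Z.\,Y. Wang,
\emph{Schur positivity of three-legged spiders}, arXiv:2610.03464.

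\bibitem{Zhe}
K. Zheng,
\emph{On the $e$-positivity of trees and spiders},
J. Combin. Theory Ser. A \textbf{189} (2022), 105608.

\end{thebibliography}

\end{document}
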